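\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[scale=0.76]{geometry}
\numberwithin{equation}{section}

\newtheorem{The}{Theorem}
\newtheorem*{TheA}{Theorem A}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dto}{\xrightarrow{\mathcal D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Change-point tests under local alternatives for subordinated Gaussian processes: sharp conditions for every memory parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kolmogorov-Smirnov and Cram\'er-von Mises tests for a change in a subordinated Gaussian sequence whose latent covariance is regularly varying with index $-D$. Tewes found their limits under local alternatives when $mD<1$, where $m$ is the Hermite rank, and the transformations before and after the change are close. We treat every $D>0$ and arbitrary measurable transformations. We describe all weak limits of the sequential empirical process and obtain the corresponding limits of both statistics. We also give necessary and sufficient conditions for the process to keep its null limit and for the Kolmogorov-Smirnov statistic to diverge.

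The proofs rest on two results that are uniform in the transformation: a reduction principle with the optimal rate and the optimal exponential tail, and an invariance principle for its remainder.
\end{abstract}

\section{Introduction}

The asymptotic theory of nonparametric change-point tests under long memory is largely built on the work of \citet{DT}. They considered $Y_i=G(X_i)$, where $\{X_i\}$ is Gaussian with covariance $k^{-D}L(k)$. If the indicators $1_{\{G(\cdot)\le x\}}$ have Hermite rank $m$ and $mD<1$, they showed that one term of the Hermite expansion approximates the sequential empirical process uniformly. This reduction principle underlies the analysis of the Wilcoxon test by \citet{DRT13,DRT17}. Weighted versions are due to \citet{Bu} and \citet{BW}, and the latter apply them to rank tests under local mean-shifts.

General changes of the marginal distribution were studied by \citet{Te}. In his model the observations are
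\begin{align}
Y_{n,i}=\begin{cases}G(X_i),& i\le\lfloor n\tau\rfloor,\\ G_n(X_i),& \lfloor n\tau\rfloor<i\le n,\end{cases}\label{model}
\end{align}
with $\tau\in(0,1)$, and the tests use a supremum norm or an $L^2$-norm of
\begin{align*}
\sum_{i=1}^k1_{\{Y_{n,i}\le x\}}-\frac kn\sum_{i=1}^n1_{\{Y_{n,i}\le x\}}.
\end{align*}
He proved that the centered empirical process keeps its null limit if $mD<1$ and $G_n$ approaches $G$ fast enough, and he deduced the limits of the statistics. He showed by example that other limits can occur without the second assumption, and he left the case $mD\ge1$ open.

The goal of this paper is to remove both assumptions. For every $D>0$ and all measurable $G$ and $G_n$, the asymptotic behavior is governed by finitely many rescaled Hermite coefficients of $G_n$ and by one covariance kernel. In terms of these quantities we characterize when the empirical process stays bounded and when it keeps its null limit, and we describe all other limits. The limits of the two statistics follow, as does the exact condition under which the Kolmogorov-Smirnov statistic diverges.

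The main difficulty is that nothing is assumed about $G_n$. Terms of the Hermite expansion that are negligible for a fixed transformation may now contribute, so the remainder must be estimated without loss. We prove an inequality of Dvoretzky-Kiefer-Wolfowitz type for it, which holds for every correlation matrix. Moreover, the indicators $1_{\{G_n(\cdot)\le x\}}$ need not be relatively compact in $L^2$. The usual proof of the theorem of \citet{BM}, which truncates the expansion, is therefore unavailable. We use a martingale argument instead.

The closest earlier results are the following. For a fixed $G$ with continuous marginal distribution, \citet{CM} proved the central limit theorem for the empirical process in the short memory case. Higher order expansions of the empirical process were given by \citet{HH} and \citet{Wu} for linear processes, and by \citet{BD} for a fixed transformation of a Gaussian sequence. For partial sums of a single function, \citet{NN} proved tightness by means of Meyer's inequalities. \citet{MZ} and \citet{BH} recently reached the finite variance case, and the former give $L^p$ maximal inequalities in terms of the row sums that also appear in our Theorem~\ref{T3}. Central limit theorems for arrays of functions that converge in $L^2$ are due to \citet{BS}. \citet{BT13} found the joint limits of short and long memory sums, and \citet{BT19} studied partial sums under vanishing perturbations that lower the Hermite rank. Our tools differ from these results in being uniform in $x$ and in the transformation at the same time, and in giving the exponential tail.

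Section~\ref{S:emp} contains the limit theorem for the empirical process, Section~\ref{S:stat} its consequences for the tests, and Section~\ref{S:ex} three examples. The two results on triangular arrays are stated in Section~\ref{S:arr}. All proofs are in Section~\ref{S:proofs}.

\section{Main results}

Let $\{X_i\}_{i\ge1}$ be a stationary Gaussian sequence with standard normal marginals and
\begin{align}
\rho(k)=EX_1X_{k+1}=k^{-D}L(k),\qquad k\ge1.\label{cov}
\end{align}
Here $D>0$ is arbitrary, and $L$ is slowly varying and eventually positive. Let $H_q$ be the $q$-th Hermite polynomial, and put
\begin{align*}
d_{n,q}^2=\Var\Big(\sum_{i=1}^nH_q(X_i)\Big),\qquad
\ell=\max\Big\{q\ge0:\sum_k|\rho(k)|^q=\infty\Big\}.
\end{align*}
The orders $1,\dots,\ell$ are those with $qD<1$, together with the \emph{critical} order $1/D$ if it is an integer and the series diverges. By Karamata's theorem,
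\begin{align}
d_{n,q}\sim\kappa_q\,n\rho(n)^{q/2}\ \text{ if }qD<1,\qquad
d_{n,\ell}^2\sim2\,\ell!\,n\sum_{k=1}^n\rho(k)^\ell\ \text{ if }\ell D=1,\label{dn}
\end{align}
where $\kappa_q^2=2\,q!/((1-qD)(2-qD))$. For $1\le q\le\ell$ let
\begin{align*}
Z_{n,q}(t)=d_{n,q}^{-1}\sum_{i=1}^{\lfloor nt\rfloor}H_q(X_i).
\end{align*}
The finite-dimensional distributions of $(Z_{n,q})_{q<1/D}$ converge jointly to those of a vector $(Z_q)_{q<1/D}$ of Hermite processes \citep{DM,Ta,BT13}. These processes are continuous and mutually uncorrelated, and $E(Z_q(t)-Z_q(s))^2=|t-s|^{2-qD}$. If $\ell D=1$, we let $Z_\ell$ be a Brownian motion independent of them.

Let $F$ and $F_{(n)}$ be the distribution functions of $G(X_1)$ and $G_n(X_1)$. They may have jumps; we only exclude that $F$ is a point mass. Put
\begin{align*}
J_q(x)=E[1_{\{G(X_1)\le x\}}H_q(X_1)],\qquad
\Gamma_G(x,y)=\sum_{q>\ell}\frac{J_q(x)J_q(y)}{q!}\sum_{k\in\mathbb Z}\rho(k)^q,
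\end{align*}
and let $m=\min\{q\ge1:J_q\not\equiv0\}$ be the Hermite rank. Define $J_{q,n}$, $\Gamma_{G_n}$ and $m(n)$ in the same way from $G_n$, and let $m^*=\liminf m(n)$. The sequential empirical process of \eqref{model} is
\begin{align*}
\xi_n(t,x)=\frac1{a_n}\sum_{i=1}^{\lfloor nt\rfloor}\big(1_{\{Y_{n,i}\le x\}}-P(Y_{n,i}\le x)\big),\qquad
a_n=\begin{cases}d_{n,m},&m\le\ell,\\ \sqrt n,&m>\ell.\end{cases}
\end{align*}

Processes are regarded as bounded functions with the supremum norm $\|\cdot\|$. The symbol $\dto$ denotes weak convergence to a tight limit in the sense of \citet{VW}. We put $\beta(V,V')=\sup_\varphi|E^*\varphi(V)-E^*\varphi(V')|$, where $\varphi$ runs over the $1$-Lipschitz functions bounded by $1$ and $E^*$ is outer expectation. For tight $V$, the statements $V_n\dto V$ and $\beta(V_n,V)\to0$ are equivalent \citep[Section 1.12]{VW}.

With
\begin{align*}
\delta_n=\sup_xE\big|1_{\{G_n(X_1)\le x\}}-1_{\{G(X_1)\le x\}}\big|,
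\end{align*}
Theorem 1 of \citet{Te} can be stated as follows.

\begin{TheA}[Tewes]
Let $mD<1$ and $m^*\le m$. If $n^{(m-m^*)D(1+\eta)/2}\delta_n\to0$ for some $\eta>0$, then $\xi_n(t,x)\dto J_m(x)Z_m(t)/m!$.
\end{TheA}

\subsection{The empirical process under arbitrary change-point alternatives}\label{S:emp}

The quantities that govern $\xi_n$ are
\begin{align*}
h_{q,n}(x)&=\frac{d_{n,q}}{a_n}\frac{J_{q,n}(x)}{q!},\qquad 1\le q\le\ell,\\
\Sigma_n(x,y)&=\frac n{a_n^2}\Gamma_{G_n}(x,y)+1_{\{\ell D=1\}}h_{\ell,n}(x)h_{\ell,n}(y).
\end{align*}
If there is no change, they converge uniformly to
\begin{align*}
h_q^0=1_{\{q=m\}}\frac{J_m}{m!},\qquad
\Sigma^0(x,y)=\begin{cases}0,&mD<1,\\ h_m^0(x)h_m^0(y),&m=\ell=1/D,\\ \Gamma_G(x,y),&m>\ell.\end{cases}
\end{align*}
For a kernel $\Sigma$, let $K_\Sigma$ and $K'_\Sigma$ denote tight centered Gaussian processes on $[0,1]\times\R$ with covariance $(s\wedge t)\Sigma(x,y)$. Their existence, for the kernels that occur, is part of our assertions. In every formula $K$, $K'$ and $(Z_q)_q$ are independent. For $h=(h_q)_{q<1/D}$ define
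\begin{align*}
\xi^0(t,x)&=\sum_{q<1/D}h_q^0(x)Z_q(t)+K_{\Sigma^0}(t,x),\\
\xi^{h,\Sigma}(t,x)&=\xi^0(t\wedge\tau,x)+\sum_{q<1/D}h_q(x)\big(Z_q(t)-Z_q(t\wedge\tau)\big)+K'_\Sigma\big((t-\tau)^+,x\big).
\end{align*}
We write $h_n=(h_{q,n})_{q<1/D}$. Convergence of $(h_n,\Sigma_n)$ always means uniform convergence of every component.

\begin{The}\label{T1}
Let $D>0$, and let $G,G_1,G_2,\dots$ be measurable.
\begin{enumerate}
\item[(i)] $\|\xi_n\|$ is bounded in probability if and only if $\sum_{q\le\ell}\|h_{q,n}\|=O(1)$. In this case $\beta(\xi_n,\xi^{h_n,\Sigma_n})\to0$.
\item[(ii)] If $(h_n,\Sigma_n)\to(h,\Sigma)$, then $\xi_n\dto\xi^{h,\Sigma}$. Conversely, if $\xi_n$ converges in distribution along a subsequence, then $(h_n,\Sigma_n)$ converges along a further subsequence. Hence there are no other limits.
\item[(iii)] $\xi_n\dto\xi^0$ if and only if $(h_n,\Sigma_n)\to(h^0,\Sigma^0)$.
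\end{enumerate}
\end{The}

For $mD<1$ the conditions on $\Sigma_n$ and on the orders $q>m$ hold automatically. Thus the conclusion of Theorem A holds \emph{if and only if}
\begin{align*}
\frac{d_{n,q}}{d_{n,m}}\,\|J_{q,n}-J_q\|\to0\qquad\text{for }q=1,\dots,m.
\end{align*}
A sufficient condition in terms of $\delta_n$, valid for all $D$, is the following.

\begin{Cor}\label{C1}
Let $D>0$ and $\delta_n\to0$. If $m^*<m$ and $m^*\le\ell$, assume in addition that
\begin{align}
\frac{d_{n,m^*}}{a_n}\,\delta_n\big(\log(e/\delta_n)\big)^{m^*/2}\to0.\label{logcond}
\end{align}
Then $(h_n,\Sigma_n)\to(h^0,\Sigma^0)$, and so $\xi_n\dto\xi^0$.
\end{Cor}

\begin{Rem}
(i) For $mD<1$ the ratio in \eqref{logcond} is $n^{(m-m^*)D/2}$ times a slowly varying factor. So the additional power of $n$ in Theorem A is replaced by a logarithm. Example~\ref{E3} shows that for $m^*=1$ condition \eqref{logcond} cannot be weakened.

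(ii) The passage to a subsequence in Theorem~\ref{T1}(ii) is needed. For instance, if $m$ is even, replacing each $h_q$ by $(-1)^qh_q$ does not change the law of $\xi^{h,\Sigma}$.
\end{Rem}

\subsection{Asymptotic behavior of the test statistics}\label{S:stat}

Let $\hat F_n$ be the empirical distribution function of $Y_{n,1},\dots,Y_{n,n}$, and put
\begin{align*}
B_n(t,x)=\frac1{a_n}\Big(\sum_{i=1}^{\lfloor nt\rfloor}1_{\{Y_{n,i}\le x\}}-\frac{\lfloor nt\rfloor}n\sum_{i=1}^n1_{\{Y_{n,i}\le x\}}\Big).
\end{align*}
The Kolmogorov-Smirnov and Cram\'er-von Mises statistics are
\begin{align*}
T_n=\|B_n\|,\qquad S_n=\sup_{t\in[0,1]}\int B_n(t,x)^2\,d\hat F_n(x).
\end{align*}
Further let $\psi_\tau(t)=t\wedge\tau-t\tau$ and
\begin{align*}
g_n=\frac n{a_n}(F-F_{(n)}),\qquad \Delta_n=\|g_n\|+\sum_{q\le\ell}\|h_{q,n}\|.
\end{align*}

\begin{The}\label{T2}
Let $D>0$, and let $G,G_1,G_2,\dots$ be measurable.
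\begin{enumerate}
\item[(i)] $T_n$ is bounded in probability if and only if $\Delta_n=O(1)$. Moreover, $T_n\to\infty$ in probability if and only if $\Delta_n\to\infty$.
\item[(ii)] Suppose that $(h_n,\Sigma_n)\to(h,\Sigma)$ and $\|g_n-g\|\to0$. Put
\begin{align*}
B(t,x)=\xi^{h,\Sigma}(t,x)-t\,\xi^{h,\Sigma}(1,x)+\psi_\tau(t)g(x).
\end{align*}
Then
\begin{align*}
(T_n,S_n)\dto\Big(\|B\|,\ \sup_{t\in[0,1]}\int B(t,x)^2\,dF(x)\Big).
\end{align*}
\end{enumerate}
\end{The}

\begin{Rem}
(i) Under the conditions of Corollary~\ref{C1}, one may put $\xi^0$ in place of $\xi^{h,\Sigma}$. This covers the null hypothesis, where $g=0$. It also contains Theorem 2 of \citet{Te}, without the assumption made there that $g$ has bounded variation. Our sign of the drift is the one obtained in the proof of that theorem; its statement prints the opposite sign.

(ii) Part (i) concerns $T_n$ only. We do not claim a corresponding characterization for $S_n$.
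\end{Rem}

\subsection{Examples}\label{S:ex}

We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

\begin{Exa}[Location, scale and quantile transforms]
Suppose that for each $x$ one of the sets $\{G\le x\}$ and $\{G_n\le x\}$ contains the other. This holds for $G_n=G+\mu_n$, for $G_n=\sigma_nG$ with $\sigma_n>0$, and for $G=F^{-1}\circ\Phi$, $G_n=F_{(n)}^{-1}\circ\Phi$. Then $\delta_n=\|F-F_{(n)}\|$. If $g_n\to g$ uniformly, then $\delta_n=O(a_n/n)$, and \eqref{logcond} follows from \eqref{dn}. So Theorem~\ref{T2}(ii) holds with $\xi^0$ for every $m$ and $D$. For instance, if $F$ has a uniformly continuous density $f$ and $\mu_n=ca_n/n$, then $g=cf$.
\end{Exa}

\begin{Exa}[Mean-shift in the latent sequence]
Let $G(s)=|s|$ and $G_n(s)=|s-\mu_n|$ with $\mu_n\to0$. Then $m=2$ and, uniformly in $x\ge0$,
\begin{align*}
J_2(x)&=-2x\phi(x),\\
J_{1,n}(x)&=\phi(x-\mu_n)-\phi(x+\mu_n)=2\mu_nx\phi(x)+o(\mu_n),\\
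F(x)-F_{(n)}(x)&=2\Phi(x)-\Phi(x+\mu_n)-\Phi(x-\mu_n)=\mu_n^2x\phi(x)+o(\mu_n^2).
\end{align*}
For $D<1/2$ the local alternatives are $\mu_n=c\sqrt{\rho(n)}$ with $c\ne0$. We get $h_2=-x\phi$, $h_1=2c(\kappa_1/\kappa_2)x\phi$ and $g=(c^2/\kappa_2)x\phi$ on $[0,\infty)$. Since $h_1\neq0$, this simple model is not covered by Theorem A. Theorem~\ref{T2} gives $T_n\dto\phi(1)\sup_t|V(t)-tV(1)|$, where
\begin{align*}
V(t)=Z_2(t)-\frac{2c\kappa_1}{\kappa_2}\big(Z_1(t)-Z_1(t\wedge\tau)\big)+\frac{c^2}{\kappa_2}(t-\tau)^+.
\end{align*}
See \citet{BT19} for the analogous effect on partial sums.

For $1/2<D<1$ and $\mu_n=c\sqrt n/d_{n,1}$, the limit of $\xi_n$ on $x\geq 0$ is
\begin{align*}
K_{\Gamma_G}(t,x)+2cx\phi(x)\big(Z_1(t)-Z_1(t\wedge\tau)\big).
\end{align*}
It has both a short and a long memory component.
\end{Exa}

\begin{Exa}[A change that preserves the marginal distribution]\label{E3}
Let $D<1$ and $G(s)=2\Phi(|s|)-1$. Take $u_n\to\infty$, put $\epsilon_n=1-\Phi(u_n)$, and let
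\begin{align*}
G_n(s)=\begin{cases}G(s),&|s|\le u_n,\\ \Phi(s)-\epsilon_n,&s>u_n,\\ \Phi(-s),&s<-u_n.\end{cases}
\end{align*}
Both $G(X_1)$ and $G_n(X_1)$ are uniform on $[0,1]$. We have $m=2$, $m^*=1$ and $\epsilon_n\le\delta_n\le2\epsilon_n$. Moreover,
\begin{align*}
\|J_{1,n}\|=J_{1,n}(1-\epsilon_n)=\phi(u_n)\sim\epsilon_n\sqrt{2\log(1/\epsilon_n)}.
\end{align*}
By Theorem~\ref{T1}(iii), condition \eqref{logcond} is here necessary for $\xi_n\dto\xi^0$. If its left side tends to infinity, then $T_n\to\infty$ in probability, although $F_{(n)}=F$.
\end{Exa}

\subsection{Uniform results for triangular arrays}\label{S:arr}

For $f$ with $Ef(X_1)^2<\infty$ and $r\ge1$, let
\begin{align*}
f^{[r]}=f-\sum_{q=0}^{r-1}\frac{E[f(X_1)H_q(X_1)]}{q!}H_q.
\end{align*}
Given measurable functions $G_{n,1},\dots,G_{n,n}$, the remainder of order $r$ is
\begin{align*}
R^{(r)}(l,x)=\sum_{i=1}^l\big(1_{\{G_{n,i}(\cdot)\le x\}}\big)^{[r]}(X_i).
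\end{align*}
The next theorem needs neither \eqref{cov} nor stationarity.

\begin{The}\label{T3}
Let $X_1,\dots,X_n$ be jointly Gaussian and standard normal, with arbitrary correlations $\rho_{ij}$. Put $\lambda_r=\max_i\sum_{j=1}^n|\rho_{ij}|^r$. For all measurable $G_{n,1},\dots,G_{n,n}$, all $r\ge1$ and all $u>0$,
\begin{align*}
P\Big(\max_{l\le n}\sup_{x\in\R}|R^{(r)}(l,x)|>u\sqrt{n\lambda_r}\Big)\le2\exp\big(-c_ru^{2/r}\big),
\end{align*}
where $c_r>0$ depends only on $r$.
\end{The}

\begin{Rem}
(i) Assume \eqref{cov} and $mD<1$. The reduction principles of \citet{DT} and \citet{Te} bound $P(\|R^{(m+1)}\|>\epsilon d_{n,m})$ by $Cn^{-\kappa}(1+\epsilon^{-3})$ for some $\kappa>0$. Theorem~\ref{T3} gives the bound
\begin{align*}
2\exp\Big(-c\big(\epsilon^2n^{\min(D,1-mD)+o(1)}\big)^{1/(m+1)}\Big).
\end{align*}

(ii) Under \eqref{cov}, the scale $\sqrt{n\lambda_r}$ is optimal for every $r$ and $D$. Take $G_{n,i}(s)=s$, so that $J_q=-H_{q-1}\phi\not\equiv0$. By orthogonality, $ER^{(r)}(n,x)^2\ge(J_q(x)/q!)^2d_{n,q}^2$ for all $q\ge r$. If $r\le\ell$, then $d_{n,r}^2\asymp n\lambda_r$. If $r>\ell$, then $\lambda_r$ is bounded, and $d_{n,q}^2\ge n$ for even $q$.

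(iii) The exponent $2/r$ is optimal as well. In the same example with $rD<1$ we have $R^{(r)}(n,x)/d_{n,r}\dto J_r(x)Z_r(1)/r!$. For large $u$, $P(|Z_r(1)|>u)\ge\exp(-Cu^{2/r})$ \citep[Theorem 6.12]{Ja}.
\end{Rem}

We return to \eqref{cov}. Given measurable $G$ and $G'$, let $G_{n,i}=G$ for $i\le\lfloor n\tau\rfloor$ and $G_{n,i}=G'$ otherwise. Put
\begin{align*}
R_n(t,x)&=n^{-1/2}R^{(\ell+1)}(\lfloor nt\rfloor,x),\\
K_{G,G'}(t,x)&=K_{\Gamma_G}(t\wedge\tau,x)+K'_{\Gamma_{G'}}\big((t-\tau)^+,x\big).
\end{align*}

\begin{The}\label{T4}
For every $D>0$,
\begin{align*}
\sup_{G,G'}\ \beta\big((Z_{n,1},\dots,Z_{n,\ell},R_n),\,(Z_1,\dots,Z_\ell,K_{G,G'})\big)\to0,
\end{align*}
where the supremum is over all pairs of measurable functions.
\end{The}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Proof of Theorem \ref{T3}}

In this subsection $C$ depends only on $r$. We write $\|\cdot\|_p$ for the norm of $L^p(P)$ and $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor.

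Let $W$ be a standard Brownian motion in $\R^n$ with filtration $(\cF_t)$. Choose unit vectors $e_i$ with $\langle e_i,e_j\rangle=\rho_{ij}$, and put $W^i_t=\langle e_i,W_t\rangle$. We may assume that $X_i=W_1^i$. The Gram matrix of the tensors $e_i^{\otimes k}$ is $(\rho_{ij}^k)$, whose operator norm is at most $\lambda_k$. Hence, for all numbers $b_i$ and all tensors $\mathsf T$ of order $k$,
\begin{align}
\Big|\sum_ib_ie_i^{\otimes k}\Big|^2\le\lambda_k\sum_ib_i^2,\qquad
\sum_i\langle e_i^{\otimes k},\mathsf T\rangle^2\le\lambda_k|\mathsf T|^2.\label{gram}
\end{align}

Let $f$ be the sum of a bounded measurable function and a polynomial. For $t<1$, the function $u_f(t,y)=Ef(y+\sqrt{1-t}\,X_1)$ is smooth. Its derivatives in $y$ solve the backward heat equation and are given by
\begin{align}
\partial^ku_f(t,y)=(1-t)^{-k/2}E\big[f(y+\sqrt{1-t}\,X_1)H_k(X_1)\big].\label{heat}
\end{align}
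To a sum $U=\sum_if_i(X_i)$ of such functions we attach the symmetric tensors
\begin{align*}
M_t^k=\sum_i\partial^ku_{f_i}(t,W_t^i)\,e_i^{\otimes k},\qquad k\ge0,\quad t<1.
\end{align*}
They have moments of all orders, and $M_t^0=E[U\mid\cF_t]$. By It\^o's formula, $dM_t^k=M_t^{k+1}\cdot dW_t$, where the dot contracts the last index. For $k\ge1$ and $s\le 1$ put
\begin{align*}
Q_k(s)=\int_0^s\frac{(s-t)^{k-1}}{(k-1)!}|M_t^k|^2\,dt,\qquad Q_k=Q_k(1).
\end{align*}
We abbreviate $w(t)=(1-t)^{r-1}/(r-1)!$.

\begin{Lem}\label{L1}
Let $|f_i|\le1$, $v=\sum_iEf_i(X_i)^2$ and $A_i=\int_0^1w(t)\big(\partial^ru_{f_i}(t,W_t^i)\big)^2dt$. Then $EA_i^2\le2$, and for $p\ge2$,
\begin{align*}
\Big\|\sum_iA_i\Big\|_{p/2}\le2v+p\lambda_1.
\end{align*}
\end{Lem}

\begin{proof}
Fix $i$ and put $y_t^k=\partial^ku_{f_i}(t,W_t^i)$. For $s\le t<1$, It\^o's isometry gives
\begin{align*}
E[(y_t^k)^2\mid\cF_s]\ge\int_s^tE[(y_{t'}^{k+1})^2\mid\cF_s]\,dt'.
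\end{align*}
For $k=0$ this also holds at $t=1$, with $y^0_1=f_i(X_i)$. Applying it $r$ times, we get
\begin{align}
E\Big[\int_s^1w(t)(y_t^r)^2dt\Bigm|\cF_s\Big]\le E[f_i(X_i)^2\mid\cF_s]\le1.\label{pot}
\end{align}
We now use the classical energy inequality argument. Write $A_i^k$ as $k!$ times an integral over $t_1<\dots<t_k$, and integrate out $t_k,\dots,t_2$ in turn by \eqref{pot}. This gives $EA_i^k\le k!\,EA_i\le k!\,Ef_i(X_i)^2$. In particular, $EA_i^2\le2$ and
\begin{align*}
Ee^{A_i/2}\le1+Ef_i(X_i)^2.
\end{align*}

Next we decouple. The inequality we need is a path space form of the Gaussian H\"older inequality of \citet{CDP}, and we prove it by the martingale method of \citet{Ne}. Since $A_i$ depends only on the path $W^i$, the martingale $N_t^i=E[e^{A_i/2}\mid\cF_t]\ge1$ satisfies $dN^i_t=N_t^i\vartheta_t^i\,dW_t^i$ for some adapted $\vartheta^i$. By It\^o's formula, $\Pi_t=\prod_i(N_t^i)^{1/\lambda_1}$ has drift
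\begin{align*}
\frac{\Pi_t}{2\lambda_1^2}\Big(\Big|\sum_i\vartheta_t^ie_i\Big|^2-\lambda_1\sum_i(\vartheta_t^i)^2\Big),
\end{align*}
which is nonpositive by \eqref{gram}. So $\Pi$ is a positive local supermartingale, hence a supermartingale, and
\begin{align*}
E\exp\Big(\frac1{2\lambda_1}\sum_iA_i\Big)=E\Pi_1\le\Pi_0\le e^{v/\lambda_1}.
\end{align*}
Thus $P(\sum_iA_i>2v+2\lambda_1u)\le e^{-u}$ for $u>0$. A standard exponential variable has $L^{p/2}$-norm at most $p/2$, and the claim follows.
\end{proof}

\begin{Lem}\label{L2}
Let $|f_i|\le1$ and $v=\sum_iEf_i(X_i)^2$. For all $p\ge2$,
\begin{align*}
\Big\|\sum_if_i^{[r]}(X_i)\Big\|_p\le Cp^{r/2}\lambda_r^{1/2}(v+p\lambda_1)^{1/2}.
\end{align*}
\end{Lem}

\begin{proof}
A continuous martingale $N$ in a separable Hilbert space with $N_0=0$ satisfies
\begin{align}
\big\||N_s|\big\|_p\le C\sqrt p\,\big\|\langle N\rangle_s^{1/2}\big\|_p,\qquad p\ge2,\label{bdg}
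\end{align}
with an absolute constant. See \citet{Da} for the real case and \citet{KS} for the reduction to dimension two.

Let $U=\sum_if_i^{[r]}(X_i)$ and fix $s<1$. By \eqref{heat}, $M_0^k=0$ for $k<r$. First, \eqref{bdg} gives $\|M_s^0\|_p\le C\sqrt p\,\|Q_1(s)^{1/2}\|_p$. For $1\le k<r$, consider the martingale $t'\mapsto(M^k_{t\wedge t'})_{t\le s}$. It takes values in the tensor-valued $L^2$-space on $[0,s]$ with weight $(s-t)^{k-1}/(k-1)!$. At time $s$ its squared norm is $Q_k(s)$, and by Fubini's theorem its quadratic variation is $Q_{k+1}(s)$. Hence
\begin{align*}
\|Q_k(s)^{1/2}\|_p\le C\sqrt p\,\|Q_{k+1}(s)^{1/2}\|_p.
\end{align*}
Iterating and letting $s\to1$ gives $\|U\|_p\le Cp^{r/2}\|Q_r\|_{p/2}^{1/2}$.

Since $f_i-f_i^{[r]}$ is a polynomial of degree less than $r$, we have $\partial^ru_{f_i^{[r]}}=\partial^ru_{f_i}$. So $Q_r\le\lambda_r\sum_iA_i$ by \eqref{gram}, and Lemma~\ref{L1} applies.
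\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: removing jumps.} Let $\mu$ be the product of the uniform law on $\{1,\dots,n\}$ and the standard normal law. Let $\bar F$ be the distribution function of $(i,s)\mapsto G_{n,i}(s)$ under $\mu$. Put
\begin{align}
\bar G_{n,i}(s)=\bar F(G_{n,i}(s)-)+\mu\{(j,s'):G_{n,j}(s')=G_{n,i}(s),\ s'\le s\}.\label{unif}
\end{align}
The normal law has no atoms, so this function is uniform on $[0,1]$ under $\mu$. For each $x$, the sets $\{G_{n,i}\le x\}$ and $\{\bar G_{n,i}\le\bar F(x)\}$ agree up to a null set. By right continuity, almost surely the remainder for $(G_{n,i})$ at $x$ equals the remainder for $(\bar G_{n,i})$ at $\bar F(x)$ for all $x$. We may therefore assume that $\sum_iP(G_{n,i}(X_i)\le x)=nx$ for $x\in[0,1]$.

For $z=(t,x)\in[0,1]^2$ put
\begin{align*}
f_i^z&=\min\{1,(nt-i+1)^+\}\,1_{\{G_{n,i}\le x\}},\\
N(z)&=\sum_if_i^z(X_i),\qquad \mathcal R(z)=\sum_i(f_i^z)^{[r]}(X_i).
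\end{align*}
Then $\mathcal R(l/n,x)=R^{(r)}(l,x)$. If $z\le z'$ coordinatewise, then
\begin{align}
0\le f_i^{z'}-f_i^z\le1,\qquad \sum_iE(f_i^{z'}-f_i^z)(X_i)\le n|z'-z|_1,\label{incr}
\end{align}
where $|z'-z|_1=(t'-t)+(x'-x)$. Fix $p\ge2$ and put
\begin{align*}
\theta=p(\lambda_r/n)^{1/r},\qquad b=p^{r/2}\sqrt{n\lambda_r}=n\theta^{r/2}.
\end{align*}
H\"older's inequality gives $p\lambda_1\le n\theta$. We show that $\|\sup_z|\mathcal R(z)|\|_p\le Cb$. The theorem then follows from Markov's inequality with $p$ a small multiple of $u^{2/r}$.

\emph{Step 2: the polynomial part.} Let $\mathcal P=N-\mathcal R$ and $\Xi^2=\sum_i\sum_{q=0}^{r-1}H_q(X_i)^2/q!$. By \eqref{incr} and the inequalities of Bessel and Cauchy-Schwarz,
\begin{align}
|\mathcal P(z')-\mathcal P(z)|\le(n|z'-z|_1)^{1/2}\,\Xi\qquad\text{for }z\le z'.\label{poly}
\end{align}
We have $\Xi\le C(\sqrt n+Y^r)$ with $Y=(\sum_iX_i^{2r})^{1/(2r)}$. By the second inequality in \eqref{gram}, $Y$ is a seminorm of $W_1$ with Lipschitz constant at most $\lambda_r^{1/(2r)}$. Gaussian concentration gives $\|Y\|_{rp}\le C(n^{1/(2r)}+\sqrt p\,\lambda_r^{1/(2r)})$. Therefore
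\begin{align}
\|\Xi\|_p\le C\sqrt n\,(1+\theta)^{r/2}.\label{Xi}
\end{align}
Since $|\mathcal R|\le n+\sqrt{2n}\,\Xi$, this settles the case $\theta\ge1$.

\emph{Step 3: chaining.} Let $\theta<1$. As in \citet{DT}, we chain along dyadic partitions and use monotonicity at the finest level. Let $\pi_kz$ be $z$ rounded down to the grid of mesh $2^{-k}$. Let $\omega_k$ be the maximum of $|\mathcal R(z')-\mathcal R(z)|$ over grid points $z\le z'$ that differ by at most $2^{-k}$ in each coordinate. There are at most $4^{k+2}$ such pairs. Lemma~\ref{L2} with exponent $p+k\le p(k+1)$, together with \eqref{incr}, gives
\begin{align}
\|\omega_k\|_p\le\|\omega_k\|_{p+k}\le Cb\,(k+1)^{(r+1)/2}\big(2^{-k/2}+\theta^{1/2}\big).\label{level}
\end{align}
Let $k_0$ be the least integer with $2^{-k_0}\le\theta^{r+1}$. Since $N$ is nondecreasing, $N(z)-N(\pi_{k_0}z)$ lies between $0$ and the increment of $N$ from $\pi_{k_0}z$ to $z$ rounded up to the same grid. Using \eqref{poly} twice, we get
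\begin{align*}
\sup_z|\mathcal R(z)-\mathcal R(\pi_{k_0}z)|\le\omega_{k_0}+2(2n2^{-k_0})^{1/2}\,\Xi.
\end{align*}
By \eqref{Xi}, the last term has $L^p$-norm at most $Cb\,\theta^{1/2}$. Also $|\mathcal R(\pi_kz)-\mathcal R(\pi_{k-1}z)|\le\omega_k$. We sum \eqref{level} over $j\le k\le k_0$ and use $k_0\le C\log(e/\theta)$. This yields
\begin{align}
\Big\|\sup_z|\mathcal R(z)-\mathcal R(\pi_jz)|\Big\|_p\le Cb\,\big(2^{-j/4}+\theta^{1/4}\big),\qquad 0\le j\le k_0.\label{modulus}
\end{align}
Since $|\mathcal R(\pi_0z)|\le\omega_0$, the case $j=0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

From now on we assume \eqref{cov} and put $r=\ell+1$. Then $rD\ge1$ and
\begin{align*}
\Lambda:=\sum_{k\in\mathbb Z}|\rho(k)|^r<\infty.
\end{align*}
Constants may depend on $\rho$, but not on $n$ or on the transformations. The row sums $\lambda_k$ depend on $n$. By \eqref{dn}, $d_{n,q}^2\asymp n\lambda_q$ for $q\le\ell$. We will also use
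\begin{align}
\lambda_j\lambda_{k-j}=o(n\lambda_k)\qquad\text{if }kD\ge1\text{ and }0<j<k.\label{kar}
\end{align}
Indeed, if $jD<1$ and $(k-j)D<1$, Karamata's theorem gives $\lambda_j\lambda_{k-j}=O(n^2\rho(n)^k)$ and $n\rho(n)^k=o(\lambda_k)$. Otherwise one factor is $n^{o(1)}$ and the other is at most $n^{(1-D)^++o(1)}$, while $\lambda_k\ge1$.

For a symmetric tensor $\mathsf T$ of order $k$, let $\mathsf T_{(j)}$ be $\mathsf T$ read as a matrix with $j$ row indices and $k-j$ column indices. Put
\begin{align*}
\|\mathsf T\|_\op=\max_{0<j<k}\|\mathsf T_{(j)}\|_\op,\qquad
\nu(\mathsf T)=\sum_{0<j<k}|\mathsf T_{(j)}\mathsf T_{(j)}^\top|^2.
\end{align*}
For $k\ge2$ we have
\begin{align}
\|\mathsf T\|_\op^4\le\nu(\mathsf T)\le k|\mathsf T|^2\|\mathsf T\|_\op^2,\qquad
\Big\|\sum_ib_ie_i^{\otimes k}\Big\|_\op^2\le\max_ib_i^2\max_{0<j<k}\lambda_j\lambda_{k-j}.\label{opn}
\end{align}
For the last bound, factor the matrix as $\mathsf E_j\operatorname{diag}(b)\mathsf E_{k-j}^\top$, where $\mathsf E_j$ has the columns $e_i^{\otimes j}$, and use \eqref{gram}.

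The next lemma is a central limit theorem that is uniform over bounded functions. The idea of controlling a quadratic variation by contractions goes back to \citet{NP}. Contractions were used to prove asymptotic independence by \citet{NR}. Both papers work in chaoses of fixed order.

\begin{Lem}\label{L3}
Let $f_{n,i}$ be uniformly bounded measurable functions and $c_{n,i}$ uniformly bounded numbers. Put
\begin{align*}
U_n=\frac1{\sqrt n}\sum_{i=1}^nf_{n,i}^{[r]}(X_i)+\frac{1_{\{\ell D=1\}}}{d_{n,\ell}}\sum_{i=1}^nc_{n,i}H_\ell(X_i),\qquad s_n^2=EU_n^2.
\end{align*}
Let $P_n$ be a linear combination of the variables $H_q(X_i)$, $1\le q<1/D$, $i\le n$, with $EP_n^2=O(1)$. Then
\begin{align*}
Ee^{\ii(U_n+P_n)}-e^{-s_n^2/2}Ee^{\ii P_n}\to0.
\end{align*}
\end{Lem}

\begin{proof}
Attach $M^k$ and $Q_k$ to $U_n$. Then $U_n=\int_0^1\langle M_t^1,dW_t\rangle$, and $EQ_1=s_n^2=O(1)$. In the first two steps we show that
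\begin{align}
Q_1-s_n^2\to0\quad\text{in }L^2.\label{qv}
\end{align}

\emph{Step 1: the variance of $Q_r$.} We have $Q_r=n^{-1}\sum_{i,j}\rho(i-j)^rA_{ij}$ with
\begin{align*}
A_{ij}=\int_0^1w(t)\,\partial^ru_{f_{n,i}}(t,W_t^i)\,\partial^ru_{f_{n,j}}(t,W_t^j)\,dt.
\end{align*}
By Lemma~\ref{L1}, $\|A_{ij}\|_2\le C$. Hence $EQ_r\le C$. We claim that $\Var Q_r\to0$. Since $\Lambda<\infty$, it suffices to show that $\Var(n^{-1}\sum_iA_{i,i+k})\to0$ for each fixed $k\ge0$.

The variable $A_{i,i+k}$ is a function of the projection of $W$ onto the span of $e_i$ and $e_{i+k}$. The maximal correlation between the $\sigma$-fields generated by two jointly Gaussian spaces equals the cosine of the angle between the spaces \citep[Chapter 10]{Ja}. For $k>0$ we have $|\rho(k)|<1$, because otherwise $\rho$ would not tend to zero. Consequently
\begin{align*}
|\operatorname{Cov}(A_{i,i+k},A_{j,j+k})|\le C_k\max_{|k'|\le k}|\rho(i-j+k')|.
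\end{align*}
The right side tends to zero as $|i-j|\to\infty$, which proves the claim.

\emph{Step 2: from $Q_r$ to $Q_1$.} We may assume $r\ge2$. Put
\begin{align*}
\mathcal I_k=\int_0^1(1-t)^{2k-1}E|M_t^k|^4dt,\qquad
\mathcal N_k=\int_0^1(1-t)^{2k-1}E\nu(M_t^k)\,dt.
\end{align*}
By \eqref{heat}, the coefficients of $M_t^r$ are bounded by $Cn^{-1/2}(1-t)^{-r/2}$. So \eqref{gram}, \eqref{kar} and \eqref{opn} give the deterministic bounds
\begin{align*}
|M_t^r|^2\le C(1-t)^{-r},\qquad \|M_t^r\|_\op^2\le o(1)(1-t)^{-r}.
\end{align*}
Hence $\mathcal I_r\le CEQ_r=O(1)$ and $\mathcal N_r\le o(1)EQ_r=o(1)$.

Let $1\le k<r$. By It\^o's formula, the drift of $|M^k|^4$ is at most $6|M^k|^2|M^{k+1}|^2$. For the drift of $\nu(M^k)$, fix $0<j<k$, and write $\mathsf M=M^k_{(j)}$ and $d\mathsf M=\sum_\alpha\mathsf N_\alpha\,dW_\alpha$, where $W_\alpha$ are the coordinates of $W$. The drift of $\tr((\mathsf M\mathsf M^\top)^2)$ is
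\begin{align*}
2\sum_\alpha\Big(\tr(\mathsf M\mathsf M^\top\mathsf N_\alpha\mathsf N_\alpha^\top)+\tr(\mathsf M^\top\mathsf M\mathsf N_\alpha^\top\mathsf N_\alpha)+\tr\big((\mathsf N_\alpha\mathsf M^\top)^2\big)\Big).
\end{align*}
The third trace is at most $|\mathsf N_\alpha\mathsf M^\top|^2$, which equals the second. By symmetry of $M^{k+1}$,
\begin{align*}
\sum_\alpha\mathsf N_\alpha\mathsf N_\alpha^\top=M^{k+1}_{(j)}(M^{k+1}_{(j)})^\top,\qquad
\sum_\alpha\mathsf N_\alpha^\top\mathsf N_\alpha=(M^{k+1}_{(j+1)})^\top M^{k+1}_{(j+1)}.
\end{align*}
Thus the drift of $\nu(M^k)$ is at most $C\nu(M^k)^{1/2}\nu(M^{k+1})^{1/2}$.

Let $\chi_k(t)$ be either $(E|M_t^k|^4)^{1/2}$ or $(E\nu(M_t^k))^{1/2}$. In both cases the Cauchy-Schwarz inequality gives $(\chi_k^2)'\le C\chi_k\chi_{k+1}$, and so $\chi_k(t)\le\chi_k(0)+C\int_0^t\chi_{k+1}$. Hardy's inequality states that
\begin{align*}
\int_0^1(1-t)^{2k-1}\Big(\int_0^t\chi\Big)^2dt\le k^{-2}\int_0^1(1-t)^{2k+1}\chi(t)^2dt.
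\end{align*}
It follows that
\begin{align*}
\mathcal I_k\le C(|M_0^k|^4+\mathcal I_{k+1}),\qquad \mathcal N_k\le C(\nu(M_0^k)+\mathcal N_{k+1}).
\end{align*}
Here $M_0^k=0$ unless $k=\ell=1/D$. In that case $M_0^\ell=\ell!\,d_{n,\ell}^{-1}\sum_ic_{n,i}e_i^{\otimes\ell}$, so $|M_0^\ell|=O(1)$ by \eqref{gram} and $\nu(M_0^\ell)=o(1)$ by \eqref{kar} and \eqref{opn}. Downward induction gives $\mathcal I_k=O(1)$ and $\mathcal N_k=o(1)$ for all $1\le k\le r$.

For $1\le k<r$ and $s<1$, It\^o's formula for $|M^k|^2$ and integration by parts give
\begin{align*}
Q_k(s)-Q_{k+1}(s)-\frac{s^k}{k!}|M_0^k|^2=2\int_0^s\frac{(s-t)^k}{k!}\langle M_t^k,M_t^{k+1}\cdot dW_t\rangle.
\end{align*}
Let $s\to1$. By Fatou's lemma, \eqref{opn} and the Cauchy-Schwarz inequality,
\begin{align*}
\Var(Q_k-Q_{k+1})\le4E\int_0^1(1-t)^{2k}|M_t^k|^2\|M_t^{k+1}\|_\op^2dt\le4(\mathcal I_k\mathcal N_{k+1})^{1/2}\to0.
\end{align*}
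Together with Step 1 this proves \eqref{qv}.

\emph{Step 3: the cross term.} Regard $P_n$ as a polynomial in $W_1$, with gradient $\nabla P_n$. Its degree is bounded, so $E|\nabla P_n|^2=O(1)$. We claim that
\begin{align}
\int_0^1E|\langle M_t^1,\nabla P_n\rangle|\,dt\to0.\label{cross}
\end{align}
Since $EQ_1=O(1)$, the integrands are bounded in $L^2(dt)$. It is therefore enough to prove convergence for each fixed $t<1$.

Let $I_k$ be the linear map on symmetric tensors with $I_k(e^{\otimes k})=H_k(\langle e,W_1\rangle)$ for unit vectors $e$. We have
\begin{align*}
U_n=\sum_{k\ge1/D}I_k(\mathsf T_k),\qquad P_n=\sum_{q<1/D}I_q(\mathsf T'_q).
\end{align*}
Here $|\mathsf T'_q|=O(1)$, and $\mathsf T_k=\sum_ib_{k,i}e_i^{\otimes k}$ with $|b_{k,i}|\le C(n\lambda_k)^{-1/2}$. Moreover,
\begin{align*}
M_t^1=\sum_kE[\nabla I_k(\mathsf T_k)\mid\cF_t].
\end{align*}
The summands are orthogonal, with second moments $kt^{k-1}EI_k(\mathsf T_k)^2$. So the tail of this series is small in $L^2$, uniformly in $n$, and it suffices to treat one pair $q<k$. The product formula for multiple Wiener-It\^o integrals \citep[Proposition 1.1.3]{Nu} gives
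\begin{align*}
\big\|\big\langle E[\nabla I_k(\mathsf T_k)\mid\cF_t],\nabla I_q(\mathsf T'_q)\big\rangle\big\|_2
\le C_k\sum_{j=1}^q\big|(\mathsf T_k)_{(j)}^\top(\mathsf T'_q)_{(j)}\big|
\le C_k\,q\,\|\mathsf T_k\|_\op|\mathsf T'_q|.
\end{align*}
This tends to zero by \eqref{kar} and \eqref{opn}, and \eqref{cross} follows.

\emph{Step 4: conclusion.} Let $\zeta=\inf\{t:Q_1(t)\ge s_n^2+1\}\wedge1$ and
\begin{align*}
\mathcal E_t=\exp\big(\ii M^0_{t\wedge\zeta}+\tfrac12Q_1(t\wedge\zeta)\big)=1+\ii\int_0^{t\wedge\zeta}\mathcal E_s\langle M_s^1,dW_s\rangle.
\end{align*}
These martingales are uniformly bounded. By \eqref{qv}, $\mathcal E_1-e^{\ii U_n+s_n^2/2}\to0$ in $L^1$. The Clark-Ocone formula \citep[Proposition 1.3.14]{Nu} reads
\begin{align*}
e^{\ii P_n}=Ee^{\ii P_n}+\int_0^1\big\langle E[\ii e^{\ii P_n}\nabla P_n\mid\cF_t],dW_t\big\rangle.
\end{align*}
It\^o's isometry now gives
\begin{align*}
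E[\mathcal E_1e^{\ii P_n}]-Ee^{\ii P_n}=-E\int_0^\zeta\mathcal E_te^{\ii P_n}\langle M_t^1,\nabla P_n\rangle\,dt.
\end{align*}
The right side tends to zero by \eqref{cross}, which proves the lemma.
\end{proof}

To pass from vectors to processes we need partitions that depend on $n$. Call a sequence of processes $V_n$ \emph{approximable} if for each $\epsilon>0$ there are an integer $N$ and partitions of the index set into at most $N$ cells, one partition for each $n$, such that
\begin{align*}
\limsup_nE^*\sup\{|V_n(z)-V_n(z')|:z,z'\text{ in the same cell}\}\le\epsilon.
\end{align*}
Let $V_n$ and $V'_n$ be approximable. Take the common refinement of their partitions and one point in each cell. This shows that $\beta(V_n,V'_n)\to0$ as soon as
\begin{align}
\beta\big((V_n(z_{n,j}))_{j\le N},(V'_n(z_{n,j}))_{j\le N}\big)\to0\quad\text{for all }N\text{ and all points }z_{n,j}.\label{fidi}
\end{align}

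Let $\mathcal C$ be the closed linear span of the functions $\varphi(t)1_I(x)$, where $\varphi$ is continuous on $[0,1]$ and $I\subset\R$ is an interval. It is an algebra. It contains $\varphi(t)g(x)$ whenever $g$ is a uniform limit of differences of bounded monotone functions. Each $J_q$ is such a difference, as one sees by splitting $H_q$ into its positive and negative parts.

\begin{Lem}\label{L4}
For every measurable $G$, the process $K_{\Gamma_G}$ exists as a tight random element of $\mathcal C$, and $\sup_GE\|K_{\Gamma_G}\|^4<\infty$. Every sequence $K_{\Gamma_{G_n}}$ is approximable.
\end{Lem}

\begin{proof}
Let $\bar G$ be given by \eqref{unif} with $n=1$. Then $\Gamma_G(x,y)=\Gamma_{\bar G}(F(x),F(y))$. For $q>\ell$ we have $0\le\sum_k\rho(k)^q\le\Lambda$, because $\rho^q$ is positive semidefinite. So there is a centered Gaussian process $\bar K$ on $[0,1]^2$ with covariance $(s\wedge t)\Gamma_{\bar G}(x,y)$. By Parseval's identity, $E(\bar K(z)-\bar K(z'))^2\le C|z-z'|$. Kolmogorov's criterion yields a version whose H\"older norm of order $1/4$ has a fourth moment bounded independently of $G$. Put $K_{\Gamma_G}(t,x)=\bar K(t,F(x))$. Partitions according to the values of $(t,F(x))$ give approximability. Polynomial approximation of $\bar K$ shows that the paths lie in $\mathcal C$.
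\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $G$ and $G'$ depend on $n$ in an arbitrary way. We regard each vector of processes as one process on a disjoint union of index sets.

The sequence $R_n$ is approximable by \eqref{modulus} with $p=2$, since $b=O(\sqrt n)$, $\theta\to0$ and $k_0\to\infty$. For $q\le\ell$, hypercontractivity and \eqref{gram} give
\begin{align*}
E|Z_{n,q}(l/n)-Z_{n,q}(l'/n)|^4\le C\big(|l-l'|\lambda_q/d_{n,q}^2\big)^2\le C\big(|l-l'|/n\big)^2.
\end{align*}
So $Z_{n,q}$ is approximable, by Kolmogorov's criterion applied to its linear interpolation. The same criterion applies to $Z_q$, and Lemma~\ref{L4} covers $K_{G,G'}$. It remains to check \eqref{fidi}.

For indicator functions $f$ and $f'$, put $\gamma(k)=E[f^{[r]}(X_i)f'^{[r]}(X_{i+k})]$. Then $|\gamma(k)|\le|\rho(k)|^r$. For intervals $I,I'\subset\{1,\dots,n\}$ it follows that
\begin{align*}
\Big|\frac1n\sum_{i\in I,\,j\in I'}\gamma(j-i)-\frac{|I\cap I'|}n\sum_k\gamma(k)\Big|\le\sum_k\min\{1,|k|/n\}\,|\rho(k)|^r\to0.
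\end{align*}
Hence the covariances of $R_n$ and $K_{G,G'}$ differ by $o(1)$, uniformly. If $\ell D=1$, then $Z_{n,\ell}$ is uncorrelated with $R_n$. Its covariance tends to $s\wedge t$, because $d_{n,\ell}^2$ is regularly varying with index $1$.

Now choose finitely many points for each $n$. By passing to subsequences, we may assume that their time coordinates converge, and that the covariance matrices of $K_{G,G'}$ at these points converge. Any fixed linear combination of the corresponding values of $(Z_{n,1},\dots,Z_{n,\ell},R_n)$ has the form $U_n+P_n$ of Lemma~\ref{L3}. That lemma, the covariance computation and the joint convergence of $(Z_{n,q})_{q<1/D}$ show that both vectors in \eqref{fidi} have the same weak limit.
\end{proof}

\subsection{Proof of Theorem \ref{T1}, Corollary \ref{C1} and Theorem \ref{T2}}

We use the inequality of \citet[Theorem 8]{CW}: a nonzero polynomial $Y$ of degree at most $d$ in jointly Gaussian variables satisfies
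\begin{align}
P(|Y|\le\epsilon\|Y\|_2)\le Cd\,\epsilon^{1/d},\qquad\epsilon>0,\label{cw}
\end{align}
with an absolute constant $C$.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Put $h^0_{q,n}=d_{n,q}J_q/(a_nq!)$. By \eqref{dn}, $h^0_{q,n}\to h_q^0$ uniformly for $q\le\ell$. The Hermite expansion gives the identity
\begin{align}
\xi_n(t,x)={}&\sum_{q\le\ell}\Big(h^0_{q,n}(x)Z_{n,q}(t\wedge\tau)+h_{q,n}(x)\big(Z_{n,q}(t)-Z_{n,q}(t\wedge\tau)\big)\Big)\nonumber\\
&+\frac{\sqrt n}{a_n}R_n(t,x),\label{dec}
\end{align}
where $R_n$ is formed with $G'=G_n$. The factor $\sqrt n/a_n$ equals $1$ if $m>\ell$ and tends to $0$ otherwise.

Suppose that the $h_{q,n}$ are uniformly bounded. Then \eqref{dec} expresses $\xi_n$ as the image of $(Z_{n,1},\dots,Z_{n,\ell},R_n)$ under linear maps of bounded norm. By Theorem~\ref{T4}, we may replace this vector by $(Z_1,\dots,Z_\ell,K_{G,G_n})$ at a cost $o(1)$ in $\beta$. The terms that depend on $t\wedge\tau$ then converge in $L^1$ to a version of $\xi^0(t\wedge\tau,x)$. The process
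\begin{align}
1_{\{\ell D=1\}}h_{\ell,n}(x)\big(Z_\ell(\tau+s)-Z_\ell(\tau)\big)+\frac{\sqrt n}{a_n}K'_{\Gamma_{G_n}}(s,x)\label{Kn}
\end{align}
is a version of $K'_{\Sigma_n}(s,x)$ and is independent of all other terms. So $\beta(\xi_n,\xi^{h_n,\Sigma_n})\to0$. By Lemma~\ref{L4},
\begin{align}
\sup_nE\|\xi^{h_n,\Sigma_n}\|^4<\infty,\label{four}
\end{align}
and hence $\|\xi_n\|=O_P(1)$.

Suppose instead that $\sum_qh_{q,n}(x_n)^2\to\infty$ along a subsequence, for some points $x_n$. By \eqref{dec},
\begin{align}
\xi_n(1,x_n)-\xi_n(\tau,x_n)=\sum_{q\le\ell}h_{q,n}(x_n)\big(Z_{n,q}(1)-Z_{n,q}(\tau)\big)+O_P(1).\label{post}
\end{align}
The increments on the right are orthogonal, and their variances are bounded away from zero. So the sum is a polynomial of degree at most $\ell$ whose $L^2$-norm diverges. By \eqref{cw}, $\|\xi_n\|\to\infty$ in probability along the subsequence.

(ii) Let $(h_n,\Sigma_n)\to(h,\Sigma)$. If $\ell D=1$, then $h_{\ell,n}(x)^2\le\Sigma_n(x,x)$. Hence all $h_{q,n}$, $q\le\ell$, are uniformly bounded, and (i) applies. The sequence $K'_{\Sigma_n}$ is approximable: in \eqref{Kn}, refine the partitions of Lemma~\ref{L4} according to $s$ and the values of $h_{\ell,n}(x)$. Any two of its subsequences satisfy \eqref{fidi}, since they are Gaussian with bounded covariances that differ uniformly by $o(1)$. So the laws of $K'_{\Sigma_n}$ form a Cauchy sequence for $\beta$.

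These countably many tight laws are carried by one separable closed subspace of $\mathcal C$. On the laws on such a space, $\beta$ is a complete metric. The limit is a tight centered Gaussian element of $\mathcal C$ with covariance $(s\wedge t)\Sigma(x,y)$, that is, $K'_\Sigma$. By independence, $\xi^{h_n,\Sigma_n}\dto\xi^{h,\Sigma}$, and (i) gives $\xi_n\dto\xi^{h,\Sigma}$.

Conversely, let $\xi_n$ converge in distribution along a subsequence, to which we restrict $n$. By (i), the $h_{q,n}$ and $\Sigma_n$ are uniformly bounded, and the processes
\begin{align*}
V_n(x)=\xi^{h_n,\Sigma_n}(1,x)-\xi^{h_n,\Sigma_n}(\tau,x)
\end{align*}
converge to a tight limit. Therefore their oscillations on the cells of a suitable finite partition, not depending on $n$, are asymptotically small in probability \citep[Theorem 1.5.6]{VW}. In view of \eqref{four}, for each $\epsilon>0$ there is a finite partition of $\R$ with
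\begin{align*}
\limsup_n\ \sup\{E(V_n(x)-V_n(y))^2:x,y\text{ in the same cell}\}\le\epsilon.
\end{align*}
This second moment equals
\begin{align*}
\sum_{q<1/D}(1-\tau)^{2-qD}\big(h_{q,n}(x)-h_{q,n}(y)\big)^2+(1-\tau)\sigma_n(x,y),
\end{align*}
where $\sigma_n(x,y)=\Sigma_n(x,x)-2\Sigma_n(x,y)+\Sigma_n(y,y)\ge0$. By the Cauchy-Schwarz inequality, $|\Sigma_n(x,z)-\Sigma_n(y,z)|^2\le C\sigma_n(x,y)$. So, for large $n$, the functions $h_{q,n}$ and $\Sigma_n$ oscillate by at most $C\sqrt\epsilon$ on cells and on products of cells, respectively. They are also bounded. A diagonal argument gives a uniformly convergent subsequence.

(iii) The process $K_{\Sigma^0}$ has stationary independent increments in $t$. So $\xi^{h^0,\Sigma^0}$ has the law of $\xi^0$, and sufficiency follows from (ii).

For necessity, it suffices by (ii) to show that $(h,\Sigma)=(h^0,\Sigma^0)$ whenever $\xi^{h,\Sigma}$ has the law of $\xi^0$. For $0\le s\le1-\tau$, the increments of $\xi^{h,\Sigma}$ over $[\tau,\tau+s]$ at $x$ and $y$ have covariance
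\begin{align*}
\sum_{q<1/D}s^{2-qD}h_q(x)h_q(y)+s\,\Sigma(x,y).
\end{align*}
The exponents of $s$ are distinct. Hence $\Sigma=\Sigma^0$, and $h_q=0$ for $q\ne m$. If $mD<1$, the covariance of $\xi^{h,\Sigma}(\tau,y)$ with the increment over $[\tau,1]$ at $x$ is
\begin{align*}
\tfrac12\big(1-\tau^{2-mD}-(1-\tau)^{2-mD}\big)\,h_m^0(y)h_m(x).
\end{align*}
The first factor is positive and $h_m^0\not\equiv0$. Therefore $h_m=h_m^0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We use H\"older's inequality as in \citet{Te}, but with the exponent $p=2\log(e/\delta_n)$. Since $\|H_q(X_1)\|_p\le C_qp^{q/2}$,
\begin{align}
\|J_{q,n}-J_q\|\le\delta_n^{1-1/p}\|H_q(X_1)\|_p\le C_q\,\delta_n\big(\log(e/\delta_n)\big)^{q/2}.\label{Jq}
\end{align}
The right side is read as zero if $\delta_n=0$. In particular $m^*\le m$, and $h_{q,n}\to h_q^0$ for $m\le q\le\ell$. For $q<m^*$ we have $J_{q,n}=0$ eventually.

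Let $m^*\le q<m$ and $q\le\ell$. If $\delta_n\ge n^{-2}$, the additional powers of the logarithm in \eqref{Jq} are absorbed by $d_{n,q}/d_{n,m^*}$, which decays like a power of $n$ for $q>m^*$. So $\|h_{q,n}\|$ is at most a constant times the left side of \eqref{logcond}. If $\delta_n<n^{-2}$, then \eqref{Jq} gives $\|h_{q,n}\|\le C\sqrt{n\delta_n}\le Cn^{-1/2}$. Thus $h_{q,n}\to0$.

Finally, Parseval's identity and the Cauchy-Schwarz inequality give $\|\Gamma_{G_n}-\Gamma_G\|\le2\Lambda\sqrt{\delta_n}$. Hence $\Sigma_n\to\Sigma^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
With $t_n=\lfloor nt\rfloor/n$ and $\tau_n=\lfloor n\tau\rfloor/n$, we have
\begin{align}
B_n(t,x)=\xi_n(t,x)-t_n\xi_n(1,x)+\psi_{\tau_n}(t_n)g_n(x).\label{bridge}
\end{align}

(i) If $\Delta_n=O(1)$, then $T_n=O_P(1)$ by \eqref{bridge} and Theorem~\ref{T1}(i). Let $\Delta_n\to\infty$, and choose $x_n$ with $g_n(x_n)^2+\sum_qh_{q,n}(x_n)^2\to\infty$. By \eqref{dec}, $\xi_n(\tau,x_n)=O_P(1)$. So \eqref{post} and \eqref{bridge} give
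\begin{align*}
B_n(\tau,x_n)=\tau_n(1-\tau_n)g_n(x_n)-\tau_n\sum_{q\le\ell}h_{q,n}(x_n)\big(Z_{n,q}(1)-Z_{n,q}(\tau)\big)+O_P(1).
\end{align*}
The polynomial on the right is a sum of orthogonal terms, and its $L^2$-norm diverges. By \eqref{cw}, $T_n\to\infty$ in probability. Both implications also hold along subsequences, which yields their converses.

(ii) Theorem~\ref{T1}(ii) and \eqref{bridge} give $B_n\dto B$. The paths of $B$ lie in $\mathcal C$, since $g$ and the $h_q$ are uniform limits of differences of bounded monotone functions. Moreover,
\begin{align*}
\|\hat F_n-F\|\le\frac{a_n}n\big(\|\xi_n\|+\|g_n\|\big)\to0\quad\text{in probability}.
\end{align*}
Consider the map $(u,\tilde F)\mapsto\sup_t\int u(t,x)^2\,d\tilde F(x)$, where $u$ is bounded and measurable in $x$, and $\tilde F$ is a distribution function. We claim that it is continuous for the supremum norms at every point $(u,F)$ with $u\in\mathcal C$.

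It is locally Lipschitz in $u$, uniformly in $\tilde F$. Further, $u^2$ is a uniform limit of finite sums of functions $\varphi(t)1_I(x)$, and $|\int1_I\,d(\tilde F-F)|\le2\|\tilde F-F\|$ for every interval $I$. This proves the claim. The continuous mapping theorem, applied to $(B_n,\hat F_n)\dto(B,F)$, gives the joint convergence of $T_n$ and $S_n$.
\end{proof}

\end{document}
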